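\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.35in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}[1]{\operatorname{E}\left[#1\right]}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cb}{\mathcal C_b}

\begin{document}
\title[A maximum principle approach to Stein's method]{A maximum principle approach to coupled diffusions and Stein's method on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le, Lewis, Bharath and Fallaize base Stein's method on a Riemannian manifold on a contraction theorem: under the Bakry--\'Emery criterion, two Langevin diffusions can be coupled so that their distance decays exponentially. We give a short proof, with almost sure contraction on every complete manifold. It consists of one second derivative test followed by Strassen's theorem, and uses no coupled stochastic equation, gradient estimate or property of the cut locus. The solution of the Stein equation, the first Stein factor and the two metric bounds of those authors follow. We also prove their higher-order factors on flat manifolds, and show that the curved versions fail on spheres.
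\end{abstract}

\maketitle

\section{Introduction}

The method of \citet{Stein} compares a random variable $Z$ with a target $X$ through a quantity of the form
\[
d_{\mathcal H}(Z,X)=\sup_{h\in\mathcal H}\left|\E{h(Z)}-\E{h(X)}\right|.
\]
One writes $h-\E{h(X)}=Lf_h$ for an operator $L$ adapted to the target, and estimates $\E{Lf_h(Z)}$ using bounds on the derivatives of $f_h$, the Stein factors. Following \citet{Barbour}, $L$ may be taken to generate a diffusion that preserves the target. \citet{MG} obtained Stein factors for strongly log-concave targets on $\mathbb R^m$ by running this diffusion from different points with the same noise.

\citet{LLBF} carried this programme over to a density proportional to $e^{-\phi}$ on a complete Riemannian manifold with $\Ric+\Hess^\phi\geqslant2\kappa g$, $\kappa>0$. Their main theorem, on which the rest of their paper depends, provides diffusions $X_t$ and $Y_t$ from any two given points such that
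\begin{equation}\label{eq:moments}
\E{\rho(X_t,Y_t)^\ell}\leqslant\rho(X_0,Y_0)^\ell e^{-\ell\kappa t},\qquad t\geqslant0,
\end{equation}
where $\rho$ is the distance and the coupling may depend on $\ell\geqslant1$. In the absence of conjugate points they obtain the bound pathwise. These are their Theorems 2 and 1; we use the statements and numbering of the arXiv version. Their proof analyses the local structure of the cut locus, and switches between parallel and independent motion near conjugate points.

The pathwise bound is known to hold without any condition on conjugate points, and we are aware of four routes to it. The first is the parallel coupling of \citet{Kendall} and \citet{Cranston}, as in \citet[Theorem 2.3.2]{Wang}. It needs a stochastic equation for the pair, the index lemma, and an It\^o formula and an approximation at the cut locus. The second, due to \citet{ACT}, avoids the cut locus by chaining the stochastic equations for many nearby points and proving that the chains converge. The third couples geodesic random walks and needs an invariance principle \citep{vR,Kuwada12}. The fourth starts from an $L^1$ gradient estimate, obtained by improving Bochner's inequality. It converts this into Wasserstein bounds through the Hamilton--Jacobi semigroup, and builds Markov chains from measurably selected optimal couplings \citep{vRS,Kuwada10,Savare,Sturm}.

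The proof given here needs none of these tools. It rests on one property of the diffusion semigroup $P_t$:
\[
F(x)\leqslant G(y)\ \text{ for }\rho(x,y)\leqslant r
\quad\Longrightarrow\quad
P_tF(x)\leqslant P_tG(y)\ \text{ for }\rho(x,y)\leqslant re^{\kappa t}.
\]
At a worst violation of this inequality we displace a geodesic from $x$ to $y$, and pay for the change in its energy by a change in $t$. The second derivative test then gives a contradiction. Since the conclusion has the same form as the hypothesis, the property passes at once to finite-dimensional distributions, and the marginal theorem of \citet{Strassen} produces the coupling. Non-explosion of the diffusion, which is usually an input, comes out of the same argument.

The closest earlier arguments concern laws at a single time. \citet{NPS} combined doubling of variables with Kantorovich duality to contract transport costs on $\mathbb R^m$. \citet{AC} developed the two-point maximum principle on manifolds, bounding the distance by the lengths of varied geodesics, and \citet{Huang} joined their method to Kantorovich duality. We borrow these ideas. The passage from an inequality between kernels to a coupling of paths is modelled on the theory of stochastic orders \citep{KKO}. Our contribution is to replace the cost function by the constraint $\rho\leqslant re^{\kappa t}$, with time as the slack variable, and to iterate the resulting inequality before applying duality. This leads directly to the pathwise statement, on non-compact manifolds and for $\phi$ merely of class $\mathcal C^2$.

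Section \ref{sec:prelim} fixes notation and states the two standard facts that we use. Section \ref{sec:distance} contains the whole proof of the contraction theorem. Sections \ref{sec:stein} and \ref{sec:metrics} deduce the other three theorems of \citet{LLBF}, on the Stein equation and on integral metrics. We do not recover their curvature-dependent factors of orders two and three (Propositions 3 and 4(ii)): Section \ref{sec:higher} shows that these are false as stated, and proves the flat case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $(M,g)$ be an $m$-dimensional Riemannian manifold which is complete, connected and has no boundary. Its distance is $\rho$, its covariant derivative $D$ and its curvature tensor $R$. We write $\Cb(S)$ for the bounded continuous functions on a space $S$. As in \citet{LLBF}, $C_0(h)$ is the Lipschitz constant of $h$, and $C_i(h)$ is that of $D^ih$, measured in operator norm after parallel transport along minimal geodesics. Thus $C_i(h)=\sup\|D^{i+1}h\|_{op}$ for $h\in\mathcal C^{i+1}(M)$.

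For $\phi\in\mathcal C^2(M)$ put $L=L_\phi=\frac12\{\Delta-\langle\nabla\phi,\nabla\rangle\}$. The diffusion with generator $L$ is the solution of
\begin{equation}\label{eq:sde}
\mathrm dX_t=\mathrm dB^M_t-\tfrac12\nabla\phi(X_t)\dd t,
\end{equation}
with $B^M$ a Brownian motion on $M$. When started from $x$ it is denoted by $X_{x,t}$, and $P_tF(x)=\E{F(X_{x,t});\,t<\zeta}$, where $\zeta$ is its lifetime.

\subsection{Assumptions and standard facts}
Our standing assumption is the Bakry--\'Emery criterion: for some $\kappa>0$,
\begin{equation}\tag{A1}\label{A1}
\Ric+\Hess^\phi\geqslant2\kappa\,g\quad\text{on }M.
\end{equation}
We rely on the following two facts, neither of which involves curvature.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item For $F\in\Cb(M)$, the function $P_tF(x)$ is continuous on $[0,\infty)\times M$ and is a $\mathcal C^{1,2}$ solution of $\partial_tu=Lu$ for $t>0$. Let $P^U_t$ be the semigroup killed on leaving a relatively compact open set $U$ with smooth, possibly empty, boundary. If $F$ is supported in $U$, then $P^U_tF(x)$ is continuous on $[0,\infty)\times M$, vanishes for $x\notin U$, and solves the same equation on $(0,\infty)\times U$. This is classical linear parabolic theory; see \citet[Chapter 3]{Friedman} and \citet{Azencott}.

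\item Let $\mu,\nu$ be probability measures on a Polish space $S$, and let $K\subset S\times S$ be closed. Suppose that $\int F\dd\mu\leqslant\int G\dd\nu$ for all $F,G\in\Cb(S)$ such that $F(z)\leqslant G(z')$ for every $(z,z')\in K$. Then some coupling of $\mu$ and $\nu$ is concentrated on $K$. This theorem goes back to \citet{Strassen}. In the form stated, it is Kantorovich duality for the lower semicontinuous cost $1-\mathbf 1_K$ \citep[Theorem 5.10(i)]{Villani}.
\end{enumerate}

\section{Contraction of coupled diffusions}\label{sec:distance}

\subsection{Comparing the semigroup at two points}

\begin{lemma}\label{lem:compare}
Assume \eqref{A1}. Then $P_t1=1$ for all $t\geqslant0$. Moreover, if $r\geqslant0$ and $F,G\in\Cb(M)$ satisfy $F(x)\leqslant G(y)$ whenever $\rho(x,y)\leqslant r$, then
\[
P_tF(x)\leqslant P_tG(y)\qquad\text{whenever }\rho(x,y)\leqslant re^{\kappa t}.
\]
\end{lemma}

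\begin{proof}
Suppose first that $F,G\geqslant0$. By monotone convergence, $P_tF$ is the supremum of $P^U_t(\theta F)$ over sets $U$ as in (F1) and continuous $\theta:M\to[0,1]$ supported in $U$. It therefore suffices to show, for such $U,\theta$ and for $\epsilon>0$, that
\[
w(t,x,y)=P^U_t(\theta F)(x)-P_tG(y)-\epsilon t
\]
is non-positive on the closed set $S=\{(t,x,y)\mid t\geqslant0,\ \rho(x,y)\leqslant re^{\kappa t}\}$.

Suppose not. Where $w>0$ we have $x\in U$ and $\epsilon t<\sup F$, so $S\cap\{w>0\}$ is bounded. As $M$ is complete, $w$ attains a positive maximum over $S$, at $(t,x,y)$ say. Here $x\in U$, and $t>0$ by the hypothesis on $F$ and $G$. At this point
\begin{equation}\label{eq:atmax}
(L_x+L_y-\partial_t)w=\epsilon\qquad\text{and}\qquad\partial_tw\leqslant0,
\end{equation}
the first by (F1) and the second because increasing $t$ keeps us in $S$.

Take any minimal geodesic $\gamma:[0,1]\to M$ from $x$ to $y$, and a parallel orthonormal frame $e_1,\dots,e_m$ along it. For $a\in\mathbb R$ define
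\[
\gamma_i^a(s)=\exp_{\gamma(s)}\Big(a\,e_i(s)-\frac{a^2}{2m}\nabla\phi(\gamma(s))\Big),
\qquad
\mathcal E_i(a)=\int_0^1|\partial_s\gamma_i^a(s)|^2\dd s.
\]
At $a=0$ the curve $a\mapsto\gamma^a_i(s)$ has velocity $e_i$ and acceleration $-\nabla\phi/m$. Hence, for $f$ of class $\mathcal C^2$ near $\gamma(s)$,
\begin{equation}\label{eq:generator}
\frac12\sum_{i=1}^m\partial_a^2\big|_{a=0}f(\gamma_i^a(s))=Lf(\gamma(s)).
\end{equation}
Since $e_i$ is parallel, the first and second variation formulae for energy give $\mathcal E_i'(0)=0$ and
\[
\tfrac12\mathcal E_i''(0)=-\int_0^1\Big\{\langle R(e_i,\dot\gamma)\dot\gamma,e_i\rangle+\tfrac1m\langle D_{\dot\gamma}\nabla\phi,\dot\gamma\rangle\Big\}\dd s.
\]
Only one $s$-derivative of $\nabla\phi$ occurs, so $\phi\in\mathcal C^2(M)$ is enough here. Summing over $i$,
\begin{equation}\label{eq:energy}
\frac12\sum_{i=1}^m\mathcal E_i''(0)=-\int_0^1(\Ric+\Hess^\phi)(\dot\gamma,\dot\gamma)\dd s\leqslant-2\kappa\,\rho(x,y)^2.
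\end{equation}

If $x\neq y$, define $\tau_i(a)$ for small $|a|$ by $\mathcal E_i(a)=e^{2\kappa\tau_i(a)}\rho(x,y)^2$. The squared length of a curve on $[0,1]$ is at most its energy, so this definition and \eqref{eq:energy} give
\begin{equation}\label{eq:tau}
\rho(\gamma_i^a(0),\gamma_i^a(1))\leqslant e^{\kappa\tau_i(a)}\rho(x,y),
\quad \tau_i(0)=\tau_i'(0)=0,
\quad \frac12\sum_{i=1}^m\tau_i''(0)\leqslant-1.
\end{equation}
If $x=y$, each $\gamma_i^a$ is a constant curve, and \eqref{eq:tau} holds with $\tau_i(a)=-a^2/m$.

By \eqref{eq:tau}, the point $(t+\tau_i(a),\gamma_i^a(0),\gamma_i^a(1))$ lies in $S$ for small $|a|$. The value of $w$ there is
\[
w(t,\gamma_i^a(0),\gamma_i^a(1))+\tfrac12a^2\tau_i''(0)\,\partial_tw(t,x,y)+o(a^2).
\]
This is largest at $a=0$, so the coefficient of $a^2$ in its Taylor expansion is non-positive. Adding these coefficients and using \eqref{eq:generator}, \eqref{eq:tau} and \eqref{eq:atmax}, we reach the contradiction
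\[
0\geqslant(L_x+L_y)w+\frac12\sum_{i=1}^m\tau_i''(0)\,\partial_tw\geqslant(L_x+L_y-\partial_t)w=\epsilon.
\]

This proves the comparison for $F,G\geqslant0$. Taking $F=G=1$ with $r$ arbitrary shows that $P_t1(x)$ does not depend on $x$. Hence $\partial_tP_t1=LP_t1=0$, and $P_t1=1$. The case of general $F$ and $G$ now follows by adding a constant to both.
\end{proof}

\subsection{From the semigroup to the paths}

\begin{theorem}\label{thm:main}
Assume \eqref{A1}. For all $x_0,y_0\in M$ there are diffusions $X_t$ and $Y_t$ on one probability space, starting from $x_0$ and $y_0$ and each satisfying \eqref{eq:sde}, such that almost surely
\begin{equation}\label{eq:pathwise}
\rho(X_t,Y_t)\leqslant\rho(x_0,y_0)\,e^{-\kappa t}\qquad\text{for all }t\geqslant0.
\end{equation}
\end{theorem}

\begin{remark}
Raising \eqref{eq:pathwise} to the power $\ell$ gives Theorem 1 of \citet{LLBF} without its hypothesis on conjugate points. Taking expectations then gives their Theorem 2, that is \eqref{eq:moments}, with one coupling for all $\ell$. Their standing assumption that $\nabla\phi$ is Lipschitz is not used, nor is the non-explosion criterion of \citet{Bakry}.
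\end{remark}

\begin{proof}
Put $r=\rho(x_0,y_0)$, fix $T=\{0=t_0<\dots<t_n\}$, and for $k\leqslant n$ let
\[
K_k=\{(z,z')\in M^{k+1}\times M^{k+1}\mid\rho(z_j,z_j')\leqslant re^{-\kappa t_j}\text{ for }0\leqslant j\leqslant k\}.
\]
Suppose that $F,G\in\Cb(M^{n+1})$ satisfy $F(z)\leqslant G(z')$ on $K_n$. Integrate out the last variable by setting
\[
\tilde F(z_0,\dots,z_{n-1})=P_{t_n-t_{n-1}}\big[F(z_0,\dots,z_{n-1},\cdot)\big](z_{n-1}),
\]
and define $\tilde G$ likewise. Both are continuous, since by (F1) the law of $X_{x,t}$ is weakly continuous in $x$. For $(z,z')\in K_{n-1}$, Lemma \ref{lem:compare} applies to $F(z,\cdot)$ and $G(z',\cdot)$ with radius $re^{-\kappa t_n}$, and gives $\tilde F(z)\leqslant\tilde G(z')$. After $n$ such steps, the Markov property and the fact that $(x_0,y_0)\in K_0$ yield
\[
\E{F(X_{x_0,t_0},\dots,X_{x_0,t_n})}\leqslant\E{G(X_{y_0,t_0},\dots,X_{y_0,t_n})}.
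\]
By (F2), these two random vectors have a coupling concentrated on $K_n$. Complete each vector to a path, using the conditional law of the diffusion given its values on $T$. We obtain a coupling $\pi_T$ of the two laws on $\mathcal C([0,\infty),M)$ under which \eqref{eq:pathwise} holds for $t\in T$.

Now let $T$ increase to the set of non-negative rationals. The measures $\pi_T$ have fixed marginals, so they are tight and have a weak limit point $\pi$ with the same marginals. For each rational $t$, the event $\{\rho(X_t,Y_t)\leqslant re^{-\kappa t}\}$ is closed and eventually has $\pi_T$-probability one, so it has $\pi$-probability one. Continuity of the paths gives \eqref{eq:pathwise}.
\end{proof}

\begin{remark}
Like the theorems it reproves, Theorem \ref{thm:main} prescribes the law of each path and says nothing about the joint filtration. One can also make both processes $L$-diffusions in that filtration, by the selection argument of \citet{vRS}. By Lemma \ref{lem:compare} and (F2), the couplings of $X_{x,t}$ and $X_{y,t}$ concentrated on $\{\rho\leqslant e^{-\kappa t}\rho(x,y)\}$ form a non-empty compact set. This set has a closed graph in $(x,y)$, and so a Borel selection. Use the resulting Markov chain as the coupling on $T$. Let $s<t$ be rational, $F\in\Cb(M)$, and $H$ a bounded continuous function of the pair at finitely many rational times up to $s$. Then $\E{H\{F(X_t)-P_{t-s}F(X_s)\}}=0$ under $\pi_T$ for all large $T$, hence under $\pi$, and likewise for $Y$. Continuity extends this to real times. We shall not need this refinement.
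\end{remark}

\section{The Stein equation and Stein factors}\label{sec:stein}

From now on we assume that $e^{-\phi}$ is integrable, that $X$ has the law $\mu_\phi\propto e^{-\phi}\dd\mathrm{vol}$, and that $\E{\rho(X,x)}<\infty$ for some $x\in M$. For $f\in\mathcal C^2(M)$ and compactly supported Lipschitz $\xi$,
\begin{equation}\label{eq:parts}
\int\xi\,L_\phi f\dd\mu_\phi=-\frac12\int\langle\nabla\xi,\nabla f\rangle\dd\mu_\phi.
\end{equation}
So the killed semigroups, and hence $P_t$, are symmetric with respect to $\mu_\phi$. Since $P_t1=1$, the measure $\mu_\phi$ is invariant.

\subsection{The solution and the first factor}

\begin{theorem}\label{thm:stein}
Assume \eqref{A1}, and let $h$ be bounded and Lipschitz. Then
\[
f_h(x)=\int_0^\infty\{\E{h(X)}-P_th(x)\}\dd t
\]
is well defined, belongs to $\mathcal C^2(M)$, and satisfies
\[
L_\phi f_h=h-\E{h(X)},\qquad\sup_M|\nabla f_h|=C_0(f_h)\leqslant C_0(h)/\kappa.
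\]
\end{theorem}

\begin{remark}
This contains Theorem 3 and Propositions 1 and 2 of \citet{LLBF}, where $h$ is required to vanish at infinity. The deduction from the coupling is the usual one, found there and in \citet{MG}.
\end{remark}

\begin{proof}
Theorem \ref{thm:main} gives $|P_th(x)-P_th(y)|\leqslant C_0(h)e^{-\kappa t}\rho(x,y)$. Averaging over $y\sim\mu_\phi$, we find
\[
|P_th(x)-\E{h(X)}|\leqslant C_0(h)e^{-\kappa t}\E{\rho(X,x)}.
\]
Hence the integral converges locally uniformly, and $C_0(f_h)\leqslant C_0(h)/\kappa$. For smooth compactly supported $\xi$, (F1) and \eqref{eq:parts} give
\[
\frac{\mathrm d}{\mathrm dt}\int\xi\,P_th\dd\mu_\phi=\int\{P_th-\E{h(X)}\}\,L\xi\dd\mu_\phi.
\]
Integrating over $t>0$ yields $\int f_h\,L\xi\dd\mu_\phi=\int\xi\,\{h-\E{h(X)}\}\dd\mu_\phi$. Thus the Lipschitz function $f_h$ is a weak solution of the Stein equation. The coefficients and the right-hand side are locally Lipschitz, so $f_h$ is a $\mathcal C^2$ solution by interior regularity \citep[Theorems 8.8 and 9.19]{GT}.
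\end{proof}

\subsection{Higher-order factors}\label{sec:higher}

Put $\chi_2=m\sup_M\|R\|_{op}^2$. When $\phi=0$ and $DR=0$, Proposition 3 of \citet{LLBF} asserts that
\begin{equation}\label{eq:false1}
C_1(f_h)\leqslant\frac{C_1(h)}{2\kappa}.
\end{equation}
If also $\chi_2>0$ and $\kappa>1/2$, their Proposition 4(ii) asserts that
\begin{equation}\label{eq:false2}
C_2(f_h)\leqslant\frac{C_2(h)}{3\kappa}+\frac{4C_1(h)}{8\kappa-1}\Big(\frac{2\chi_2}{4\kappa+1}\Big)^{1/2}.
\end{equation}
Neither bound holds in general.

\begin{example}
Let $M$ be the unit sphere $S^m$ and $\phi=0$, so that $\kappa=(m-1)/2$ and $\chi_2=m$. The coordinate function $h(x)=x_1$ has mean zero and satisfies $D^2h=-hg$. Hence $C_0(h)=C_1(h)=C_2(h)=1$ and $P_th=e^{-mt/2}h$. It follows that $f_h=-2h/m$ and
\[
C_1(f_h)=C_2(f_h)=2/m.
\]
Now \eqref{eq:false1} reads $2/m\leqslant1/(m-1)$, which fails for every $m\geqslant3$. For $m=10$, the left side of \eqref{eq:false2} is $0.2$ and the right side is $\frac2{27}+\frac4{35}\sqrt{20/19}<0.192$.
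\end{example}

The error lies in Lemma 5 of that paper. Its proof lets parallel transport from $X_t$ to $Y_t$ commute with covariant differentiation in $t$, which omits curvature terms. Higher-order estimates of a different form are given by \citet[Section 6]{Thompson}. We leave undecided the Ricci-flat case stated in Corollary 1 of \citet{LLBF}. The flat case, which includes their Proposition 4(i), is correct and reduces to the Euclidean result of \citet{MG}. We include the short argument.

\begin{proposition}
In the setting of Theorem \ref{thm:stein}, suppose that $M$ is flat. Then $M=\mathbb R^m$. With $a=C_2(\phi)$ and $b=C_3(\phi)$, each of the following holds whenever the constants in it are defined and finite:
\begin{align*}
C_1(f_h)&\leqslant\frac{C_1(h)}{2\kappa}+\frac{a\,C_0(h)}{2\kappa^2},\\
C_2(f_h)&\leqslant\frac{C_2(h)}{3\kappa}+\frac{3a\,C_1(h)}{4\kappa^2}+\Big(\frac b{4\kappa^2}+\frac{3a^2}{4\kappa^3}\Big)C_0(h).
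\end{align*}
\end{proposition}

\begin{proof}
The lift of $\phi$ to the universal cover $\mathbb R^m$ is strongly convex. Its unique minimiser is fixed by all deck transformations, and these act freely, so $M=\mathbb R^m$.

Suppose first that $\phi$ and $h$ are smooth. Drive all the processes $\Phi_t(x)=X_{x,t}$ by one Brownian motion, and put $J_k=D^k\Phi_t$. Then $\dot J_k=-\frac12D^2\phi(\Phi_t)J_k-\frac12S_k$, where
\[
S_1=0,\qquad\|S_2\|\leqslant a\|J_1\|^2,\qquad\|S_3\|\leqslant b\|J_1\|^3+3a\|J_1\|\|J_2\|.
\]
At time zero, $J_1=I$ and $J_2=J_3=0$. By \eqref{A1} the homogeneous equation contracts at rate $\kappa$, so variation of constants gives in turn
\[
\|J_1\|\leqslant e^{-\kappa t},\qquad
\|J_2\|\leqslant\frac a{2\kappa}e^{-\kappa t},\qquad
\|J_3\|\leqslant\Big(\frac b{4\kappa}+\frac{3a^2}{4\kappa^2}\Big)e^{-\kappa t}.
\]
By the chain rule,
\begin{align*}
\|D^2(h\circ\Phi_t)\|&\leqslant C_1(h)\|J_1\|^2+C_0(h)\|J_2\|,\\
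\|D^3(h\circ\Phi_t)\|&\leqslant C_2(h)\|J_1\|^3+3C_1(h)\|J_1\|\|J_2\|+C_0(h)\|J_3\|.
\end{align*}
For general $\phi$ and $h$, mollify both. This preserves \eqref{A1} and increases none of the constants. The flows converge pointwise, so the resulting bounds on $C_i(h\circ\Phi_t)$ pass to the limit. Taking expectations and integrating over $t$ completes the proof.
\end{proof}

\section{Application to integral (semi-)metrics}\label{sec:metrics}

\subsection{The Wasserstein distance}
Let $d_{\mathcal W}$ be the metric $d_{\mathcal H}$ for the class of all $h$ with $C_0(h)\leqslant1$. The next result is Theorem 4 of \citet{LLBF}, without its curvature condition on $\psi$. We follow their argument, which they adapt from \citet{MRS}.

\begin{theorem}
Assume \eqref{A1}. Let $\psi\in\mathcal C^2(M)$ with $e^{-\psi}$ integrable, and let $Z\sim\mu_\psi$ satisfy $\E{\rho(Z,x)}<\infty$ for some $x\in M$. Then
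\[
d_{\mathcal W}(Z,X)\leqslant\frac1{2\kappa}\E{|\nabla(\psi-\phi)(Z)|}.
\]
\end{theorem}

\begin{proof}
We may assume that the right side is finite. By truncation it suffices to consider bounded $h$ with $C_0(h)\leqslant1$. By Theorem \ref{thm:stein}, $|\nabla f_h|\leqslant1/\kappa$ and
\[
L_\psi f_h=h-\E{h(X)}-\tfrac12\langle\nabla(\psi-\phi),\nabla f_h\rangle,
\]
which is $\mu_\psi$-integrable. Apply \eqref{eq:parts} for $\psi$ with $\xi=(1-\rho(x,\cdot)/n)_+$, and let $n\to\infty$. This gives $\E{L_\psi f_h(Z)}=0$, and the bound follows.
\end{proof}

\subsection{Smooth test functions}
Let $d_I$ be the semi-metric $d_{\mathcal H}$ for the class of $h\in\mathcal C^2(M)$ with $C_0(h),C_1(h),C_2(h)\leqslant1$. Theorem 5 of \citet{LLBF} states that $d_I(Z,X)\leqslant\eta^*\E{\rho(Z,X)}$ for an explicit constant $\eta^*$. Dropping non-negative terms from their formula, and using $4/(8\kappa-1)\geqslant1/(2\kappa)$ in the curved case, shows that
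\[
\eta^*\geqslant\eta_0:=\frac m{3\kappa}+\frac m{2\kappa}\Big(\frac{2\chi_2}{4\kappa+1}\Big)^{1/2}+\frac{C_0(\phi)}{2\kappa}+\frac{C_1(\phi)}\kappa.
\]
Their proof uses the two bounds refuted above. The statement nevertheless holds, as a consequence of Theorem \ref{thm:main} alone.

\begin{theorem}
Assume \eqref{A1}, and that $C_0(\phi)$ and $C_1(\phi)$ are finite. For every random variable $Z$ on $M$,
\[
d_I(Z,X)\leqslant\eta\E{\rho(Z,X)},\qquad
\eta=\min\Big\{1,\frac{m+C_0(\phi)+C_1(\phi)}{2\kappa}\Big\}.
\]
Moreover, $\eta\leqslant\eta_0$.
\end{theorem}

\begin{proof}
Let $h$ be a test function for $d_I$. Then $\nabla h$ and $Lh$ are bounded, and $2C_0(Lh)\leqslant m+C_0(\phi)+C_1(\phi)$. Dynkin's formula gives
\[
h(x)=\E{h(X_{x,t})}-\int_0^t\E{Lh(X_{x,s})}\dd s.
\]
Comparing two starting points by Theorem \ref{thm:main} and letting $t\to\infty$, we get $C_0(h)\leqslant C_0(Lh)/\kappa$. Hence $C_0(h)\leqslant\eta$, which proves the first claim.

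For the second we may assume $\eta_0<1$, so that $m<3\kappa$ and $C_1(\phi)<\kappa$. By \eqref{A1}, $m\sup\|R\|_{op}\geqslant2\kappa-C_1(\phi)>\kappa$. Thus $\chi_2>\kappa^2/m>\kappa/3$. Also $R\neq0$ forces $m\geqslant2$, and so $\kappa>1/2$. Therefore $2\chi_2/(4\kappa+1)>1/9$, and the first two terms of $\eta_0$ add up to more than $m/(2\kappa)$. This gives $\eta_0\geqslant\eta$.
\end{proof}

\end{document}
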